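# On the universality and the small values of the error term in the divisor problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta(x)$ be the remainder in Dirichlet's divisor problem. We prove that it is universal in the sense of Voronin. If $g$ is a Lipschitz function on $[0,1]$ and $c>0$ is small in terms of $g$, then $x^{-1/4}\Delta(x+cs\sqrt x)$ approximates $g(s)$ uniformly, to any prescribed accuracy, for a positive proportion of all $x$. We also answer a question of K.-M. Tsang: for every $\beta<\frac12$ there are intervals $[X,X+X^\beta]$, with $X$ arbitrarily large, throughout which $|\Delta(x)|\le X^{1/4-\delta}$, where $\delta=\delta(\beta)>0$. Finally, every power moment of $\Delta(x)$ is evaluated in almost all short intervals. All results hold for the circle problem as well.

## 1. Introduction and statement of results

Let $d(n)$ count the divisors of $n$, and $r(n)$ its representations as a sum of two squares. Put

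$$\Delta(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma-1),\qquad P(x)=\sum_{n\le x}r(n)-\pi x .$$

For $1\le N\ll x$ these functions differ by $O_\varepsilon(x^{1/2+\varepsilon}N^{-1/2})$ from the Voronoi sums

$$\begin{aligned}\Delta(x;N)&=\frac{x^{1/4}}{\pi\sqrt2}\sum_{n\le N}d(n)n^{-3/4}\cos\left(4\pi\sqrt{nx}-\tfrac\pi4\right),\\ P(x;N)&=-\frac{x^{1/4}}{\pi}\sum_{n\le N}r(n)n^{-3/4}\cos\left(2\pi\sqrt{nx}+\tfrac\pi4\right)\end{aligned}\tag{1.1}$$

(see [9, (1.14), (1.15)]). Throughout, $\varepsilon>0$ is arbitrarily small and may change from line to line, and $e(y)=e^{2\pi iy}$.

Both error terms are conjectured to be $O_\varepsilon(x^{1/4+\varepsilon})$. This is far out of reach: the latest exponent for $P(x)$ is $209/670$, obtained in [2]. The evidence comes from mean values. Through the work of Ivić [8], Tsang [17], Heath-Brown [6], Ivić and Sargos [9] and Zhai (see the survey [20]), the first nine moments are known asymptotically. Heath-Brown also showed that $x^{-1/4}\Delta(x)$ has a limiting distribution.

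These results describe $\Delta$ at one typical point. Our subject is its graph over a whole interval of length about $\sqrt x$, the scale on which it oscillates. Tong [16] proved that $[x,x+C\sqrt x]$ always contains values $\gg x^{1/4}$ of both signs if $C$ is large. Heath-Brown and Tsang [7] controlled the oscillation uniformly on most intervals of length $c\sqrt x\log^{-5}x$. On the full scale $\sqrt x$, the classical mean value estimates allow a narrow spike of height $x^{1/4}$ in every interval. We first show that such spikes are rare.

**THEOREM 1.** *There is an absolute constant $\sigma>0$ such that, for $1\le N\le X^{1/4}$,*

$$\int_X^{2X}\sup_{0\le h\le\sqrt X}|\Delta(x+h)-\Delta(x+h;N)|^6\,dx\ll X^{5/2}N^{-\sigma}.\tag{1.2}$$

**Corollary.** *For $x$ chosen uniformly in $[X,2X]$, the function $x^{-1/4}\sup_{0\le h\le\sqrt x}|\Delta(x+h)|$ has a limiting distribution as $X\to\infty$. Its moments of every order $0<p\le6$ tend to finite limits.*

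The next theorem says that, on intervals of length $c\sqrt x$, the graph of $\Delta$ imitates any Lipschitz function.

**THEOREM 2.** *For every $B\ge1$ there is $c_0(B)>0$ with the following property. Let $0<c\le c_0(B)$, and let $g:[0,1]\to\mathbb R$ satisfy $|g(s)|\le B$ and $|g(s)-g(s')|\le B|s-s'|$. Then, for every $\eta>0$,*

$$\liminf_{X\to\infty}\frac1X\operatorname{meas}\Big\{x\in[X,2X]:\ \sup_{0\le s\le1}\big|x^{-1/4}\Delta(x+cs\sqrt x)-g(s)\big|<\eta\Big\}>0.\tag{1.3}$$

It is essential that $c_0$ does not depend on $\eta$. The choice $g=0$ thus gives a sequence of intervals $[x,x+c\sqrt x]$ on which $\Delta=o(x^{1/4})$ uniformly. By Tong's theorem this length is best possible, apart from the value of $c$. Some dependence of $c_0$ on $B$ is unavoidable, because $\int_x^{x+c\sqrt x}\Delta(y)\,dy\ll x^{3/4}$ for $c\le1$.

Tsang [18] asked whether, for some $\beta>\frac14$ and $\delta>0$, there are intervals with

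$$\int_X^{X+X^\beta}|\Delta(x)|\,dx\ll X^{\beta+1/4-\delta}.\tag{1.4}$$

Ivić and Zhai [10] ruled this out for $\frac12<\beta<1$. The remaining range is recorded as open in [20, Problem 1]. We show that the answer is yes for every $\beta<\frac12$, even pointwise.

**THEOREM 3.** *Let $\frac14<\beta<\frac12$ and $0<\delta<\min\big(\frac{1-2\beta}8,\frac1{192}\big)$. For all large $X$, the interval $[X,2X]$ contains $\gg X^{1/2}$ disjoint intervals of length $X^\beta$ throughout which*

$$|\Delta(x)|\le X^{1/4-\delta}.\tag{1.5}$$

Moments over every interval $[x,x+H]$ were evaluated in [9] and [13], for orders $k\le9$ and with $H$ exceeding $\sqrt x$ by a power of $x$. For almost all intervals the restriction on $k$ can be removed.

**THEOREM 4.** *For every $k\in\mathbb N$ there are constants $C_k$ and $\delta_k>0$ with the following property. If $H/\sqrt X\to\infty$ and $H\le X^{1/2+\delta_k}$, then*

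$$\int_x^{x+H}\Delta^k(y)\,dy=(C_k+o(1))Hx^{k/4}\tag{1.6}$$

*for all $x\in[X,2X]$ outside a set of measure $o(X)$.*

By Theorem 2, this fails for $H=c\sqrt X$ with small $c$. All four theorems and the corollary hold with $P$ in place of $\Delta$, and the two cases are proved together. We do not improve the pointwise exponent or the range of the moments over $[1,X]$, and we do not decide (1.4) at the single value $\beta=\frac12$.

Section 2 contains large value estimates. Theorems 1–4 are proved in Sections 3–6, in that order.

**Remarks and acknowledgements.** Lemma 3 below is a simple version, for the unperturbed phase, of the large value method which de Faveri and Pandey [3] introduced for the sixth moment of $\zeta(\frac12+it)$; see also the account in [14]. Its use of additive energy goes back to Guth and Maynard [5]. We give a full proof, but claim no novelty for the method of that lemma. The random model is Heath-Brown's [6].

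Theorem 2 is modelled on Voronin's theorem [19], and a related support problem was solved by Kowalski and Sawin [12]. The rearrangement argument used for $\zeta(s)$ is not available here, since the Voronoi series converges absolutely when integrated against a smooth function. We replace it by a fixed point construction.

## 2. Lemmas on sums involving square roots

We quote two known results.

**LEMMA 1** (the double large sieve, [1, Lemma 2.4]). *For finite sequences of reals with $|x_r|\le Y$ and $|\lambda_j|\le\Lambda$, where $Y\Lambda\ge1$, and for complex $\alpha_r,\beta_j$,*

$$\Big|\sum_{r,j}\alpha_r\beta_je(x_r\lambda_j)\Big|^2\ll Y\Lambda\sum_{|x_r-x_s|\le1/\Lambda}|\alpha_r\alpha_s|\sum_{|\lambda_i-\lambda_j|\le1/Y}|\beta_i\beta_j|.\tag{2.1}$$

Let $G(x)=\sum_j\beta_je(x\lambda_j)$ with $|\beta_j|\le1$. Suppose that no interval of length $1/\Lambda$ contains more than $\nu$ of the $x_r$. The choice $\alpha_r=\overline{G(x_r)}$ gives

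$$\sum_r|G(x_r)|^2\ll\nu Y\Lambda\,\#\{(i,j):|\lambda_i-\lambda_j|\le1/Y\}.\tag{2.2}$$

**LEMMA 2.** *Let all variables $n,n_i$ run over $(M,2M]$.*

a) (Robert and Sargos [15].) *For $\delta>0$, the inequality $|\sqrt{n_1}+\sqrt{n_2}-\sqrt{n_3}-\sqrt{n_4}|<\delta\sqrt M$ has $\ll M^\varepsilon(\delta M^4+M^2)$ solutions.*

b) (Ivić and Sargos [9, Lemma 3].) *For $|\alpha|\ge1$, real $\beta$ and $0<\delta<\frac12$, the inequality $\|\beta+\alpha\sqrt n\|<\delta$ has $\ll\delta M+|\alpha|^{1/2}M^{1/4+\varepsilon}+M^{1/2+\varepsilon}$ solutions. Here $\|\cdot\|$ is the distance to the nearest integer.*

For the rest of this section let

$$S(t)=\sum_{M<n\le2M}a_ne(t\sqrt n),\qquad|a_n|\le1 .$$

Let $W$ be a set of $R$ real numbers, at mutual distances at least $1$, on which $|S(t)|\ge V=vM^{3/4}$. We may assume that $M$ is large, as the bounds below are otherwise trivial.

**LEMMA 3.** *If $1\le K\le M^{1/2}$ and $W$ lies in an interval of length $KM^{1/2}$, then*

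$$R\ll M^\varepsilon\big(M^{1/2}v^{-2}+K^{5/6}M^{1/2}v^{-4}+K^{5/2}v^{-10}\big).\tag{2.3}$$

**Proof.** A translation changes only the arguments of the $a_n$, so we suppose that $W\subset[0,T_0]$ with $T_0=KM^{1/2}$. We compare two estimates involving

$$E=\#\{(t_1,t_2,t_3,t_4)\in W^4:\ |t_1+t_2-t_3-t_4|\le M^{-1/2}\}.$$

a) *The spacing of differences.* We claim that an interval of length $1/T_0$ contains $\sqrt n-\sqrt{n'}$ for $\ll M^{1+\varepsilon}/K$ pairs $n\ne n'$ in $(M,2M]$. Let $\xi$ be one such difference, so that $M^{-1/2}\ll|\xi|\le M^{1/2}$. Every pair in question satisfies

$$n-n'=2\xi\sqrt{n'}+\xi^2+O(1/K).$$

Thus $n'$ determines $n$ up to $O(1)$ choices, and the claim is trivial for bounded $K$. If $|\xi|\ge1$, it follows from Lemma 2 b). If $|\xi|<1$, the integer $n-n'$ takes $\ll|\xi|M^{1/2}$ values. Each value confines $n'$ to an interval of length $\ll M^{1/2}/(K|\xi|)$, which gives $\ll M^{1/2}+M/K$ pairs.

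b) *An upper bound for $E$.* In a quadruple counted by $E$, the first three entries determine $t_4$. With $y=t_1+t_2-t_3$ we have

$$V^2\le|S(t_4)|^2\ll|S(y)|^2+M^{1/2}\int_{|u|\le M^{-1/2}}|M^{-1/2}S'(y+u)|^2\,du .$$

As a function of $y$, the sum $M^{-1/2}S'(y+u)$ has the same form as $S$, with coefficients $O(1)$. Sum over all $(t_1,t_2,t_3)\in W^3$ and open the squares. With $\widehat W(\xi)=\sum_{t\in W}e(t\xi)$ we get

$$EV^2\ll\sum_{n,n'}\big|\widehat W(\sqrt n-\sqrt{n'})\big|^3 .$$

The terms $n=n'$ contribute $O(MR^3)$. For the others apply (2.2) to $\widehat W$ and $\widehat W^2$, with $Y=M^{1/2}$, $\Lambda=2T_0$ and $\nu\ll M^{1+\varepsilon}/K$. This yields

$$\sum_{n\ne n'}|\widehat W|^2\ll M^{2+\varepsilon}R,\qquad\sum_{n\ne n'}|\widehat W|^4\ll M^{2+\varepsilon}E .$$

By Cauchy's inequality, $EV^2\ll MR^3+M^{2+\varepsilon}(RE)^{1/2}$. Hence

$$E\ll R^3M^{-1/2}v^{-2}+M^{1+\varepsilon}Rv^{-4}.\tag{2.4}$$

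c) *An upper bound for $R$ in terms of $E$.* Choose $\epsilon_t$ of modulus one with $\epsilon_tS(t)=|S(t)|$. Fix a smooth $\varphi\ge0$, supported in $[\frac12,2]$ and equal to $1$ on $[1,\sqrt2]$. Put $\psi(\xi)=2\xi\varphi(\xi/\sqrt M)$. Cauchy's inequality and Poisson summation give

$$R^2V^2\ll M\sum_n\varphi\big(\sqrt{n/M}\big)\Big|\sum_{t\in W}\epsilon_te(t\sqrt n)\Big|^2=M\sum_{m\in\mathbb Z}I_m,$$

where

$$I_m=\sum_{t,t'\in W}\epsilon_t\bar\epsilon_{t'}J_m(t-t'),\qquad J_m(\tau)=\int\psi(\xi)e(\tau\xi-m\xi^2)\,d\xi .$$

Integration by parts shows that $J_0(\tau)\ll M(1+M^{1/2}|\tau|)^{-2}$, and that $J_m(\tau)\ll M(|m|M)^{-3}$ for $|m|>2K$, $|\tau|\le T_0$. Since $R\ll M$, these values of $m$ contribute $O(MR)$ to $\sum I_m$.

For $1\le|m|\le2K$, Fourier inversion and Fresnel's integral give

$$J_m(\tau)=\frac{e(-\frac18\operatorname{sgn}m)}{\sqrt{2|m|}}\int\widehat\psi(u)\,e\Big(\frac{(\tau+u)^2}{4m}\Big)du,\qquad\int|\widehat\psi(u)|\,du\ll M^{1/2}.$$

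Therefore $I_m\ll(M/|m|)^{1/2}|Z_m|$, where $Z_m=\sum_{t,t'}\alpha_t\beta_{t'}e(-tt'/(2m))$ for some $\alpha_t,\beta_{t'}$ of modulus one. Two applications of Cauchy's inequality give

$$|Z_m|^4\le R^4\sum_{t_1,\dots,t_4\in W}e\Big(\frac{(t_1-t_2)(t_3-t_4)}{2m}\Big).$$

Apply (2.1) to the points $t_1-t_2$ and $(t_3-t_4)/(2m)$, with $Y=4T_0$ and $\Lambda=2T_0/|m|$. Both counts on its right-hand side are at most $E$. So $|Z_m|^4\ll R^4T_0|m|^{-1/2}E$, and summation over $m$ leads to

$$Rv^2\ll M^{1/2}+M^{1/8}K^{5/8}E^{1/4}.$$

Inserting (2.4), we obtain

$$Rv^2\ll M^{1/2}+K^{5/8}R^{3/4}v^{-1/2}+M^{3/8+\varepsilon}K^{5/8}R^{1/4}v^{-1},$$

which implies (2.3). ∎

From now on, $\sigma=(2^{26}-2)^{-1}$.

**LEMMA 4.** *Let $W\subset[0,3T]$ and $M\le T^{5/4}$. Then*

$$R\ll M^\varepsilon v^{-4}(TM^{-1/2}+M),\tag{2.5}$$

$$R\ll M^\varepsilon\big(TM^{-1/2}v^{-4}+T^{20/21}v^{-32/7}\big)\qquad(v\le1),\tag{2.6}$$

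$$Rv^6\ll TM^{-2\sigma}+M^{1/2}v^4.\tag{2.7}$$

**Proof.** Apply (2.2) to $S^2$ and use Lemma 2 a). This gives $RV^4\ll TM^{1/2+\varepsilon}(M^2+M^{7/2}/T)$, which is (2.5).

For $v\le1$ put $K=M^{3/10}v^{18/5}$. If $K\ge1$, cut $[0,3T]$ into intervals of length $KM^{1/2}\le T$. Lemma 3 gives

$$R\ll M^\varepsilon TK^{-1/6}v^{-4}=M^{\varepsilon}TM^{-1/20}v^{-23/5}.$$

If $K<1$, this bound is trivial. Now (2.6) follows from (2.5) and

$$(Mv^{-4})^{1/21}\big(TM^{-1/20}v^{-23/5}\big)^{20/21}=T^{20/21}v^{-32/7}.$$

The bound (2.7) is trivial for $v\le M^{-1/100}$. For $M^{-1/100}\le v\le M^{1/50}$, Lemma 3 with $K=M^{3/10}$ gives

$$Rv^6\ll TM^{\varepsilon}\big(M^{-3/10}v^4+M^{-1/20}(v^2+v^{-4})\big)\ll TM^{-1/100+\varepsilon}.$$

For $v\ge M^{1/50}$ we use the Halász–Montgomery argument, as in [8], with the exponent pair

$$(\kappa,\lambda)=BA^{24}(\tfrac12,\tfrac12)=(\tfrac12-25\sigma,\tfrac12+\sigma)$$

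(see [4, Chapter 3]). For $|\tau|\ge1$ we have

$$\sum_{M<n\le2M}e(\tau\sqrt n)\ll(|\tau|M^{-1/2})^\kappa M^\lambda+M^{1/2}|\tau|^{-1},$$

and the last term is needed only when $|\tau|\le M^{1/2}$. By Cauchy's inequality as in part c) above, the number $R_0$ of points of $W$ in an interval of length $T_0$ satisfies

$$R_0V^2\ll M^2+R_0M^{1+\lambda}(T_0M^{-1/2})^\kappa .$$

Take $T_0$ to be a small constant multiple of $M^{1/2}(v^2M^{-\sigma})^{1/\kappa}$. The last term is absorbed, and $R_0\ll M^{1/2}v^{-2}$. Consequently

$$Rv^6\ll M^{1/2}v^4(1+T/T_0)\ll M^{1/2}v^4+T(Mv^{-100})^{\sigma/\kappa}.$$

Since $Mv^{-100}\le M^{-1}$, this proves (2.7). ∎

## 3. Proof of Theorem 1

The following notation is kept to the end of the paper. For the divisor problem set $t=2\sqrt x$, $T=2\sqrt X$ and $F(t)=x^{-1/4}\Delta(x)$. For the circle problem set $t=\sqrt x$, $T=\sqrt X$ and $F(t)=x^{-1/4}P(x)$. By (1.1), for $1\le N\ll t^2$,

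$$F(t)=F_N(t)+O(t^{1/2+\varepsilon}N^{-1/2}),\qquad F_N(t)=\operatorname{Re}\sum_{n\le N}c_ne(t\sqrt n).\tag{3.1}$$

Here $c_n$ is a fixed non-zero complex multiple of $d(n)n^{-3/4}$ or of $r(n)n^{-3/4}$. The exponent $7/22$ of Iwaniec and Mozzochi [11] gives $F(t)\ll t^{1/7}$. Write

$$\|G\|_*^6=\frac1T\int_T^{2T}\sup_{0\le u\le1}|G(t+u)|^6\,dt .$$

Theorem 1 will follow from

$$\|F-F_N\|_*^6\ll N^{-\sigma}\qquad(1\le N\le T^{1/2}).\tag{3.2}$$

Take a maximal $1$-separated set of points of $[T,2T+1]$ at which $|G|>v$, and let $R$ be its size. Then the supremum in $\|G\|_*$ exceeds $v$ on a set of $t$ of measure $O(R)$. This allows us to apply Lemma 4.

First let $M\le T^{1/2}$. Only $v\ll M^{1/4}$ can occur, so (2.7) gives $Rv^6\ll TM^{-2\sigma}$. Summing over dyadic $v\ge M^{-1}$, we get $\|M^{-3/4}S\|_*^6\ll M^{-2\sigma}\log 2M$. As $c_n\ll n^{-3/4+\varepsilon}$, Minkowski's inequality over dyadic blocks shows that

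$$\Big\|\sum_{n\in\mathcal N}c_ne(t\sqrt n)\Big\|_*^6\ll N^{-\sigma}\qquad\text{for every }\mathcal N\subset(N,T^{1/2}].\tag{3.3}$$

It remains to treat $G=F-F_{\sqrt T}$, which is $O(T^{1/7})$. Suppose that $|G|>v$ at $R$ separated points, where $T^{-1/10}\le v\ll T^{1/7}$. Use (3.1) with $N'=T^{1+3\varepsilon}v^{-2}\le T^{5/4}$ terms, so that its error is $o(v)$. At each of our points, one of $O(\log T)$ dyadic blocks with $T^{1/2}\le M\le N'$ has modulus $\gg v/\log T$. By (2.7),

$$Rv^6\ll T^\varepsilon\big(T^{1-\sigma}+T^{1/2}v^3\big)\ll T^{1-\sigma+\varepsilon}.$$

Hence $\|G\|_*^6\ll T^{-\sigma+\varepsilon}$. Together with (3.3), this proves (3.2) and Theorem 1. ∎

In what follows $q$ denotes a squarefree number, and we write $n=qm^2$. Let $\theta_q$ be independent random variables, uniformly distributed modulo $1$, and put

$$\Phi_N(u)=\operatorname{Re}\sum_{n=qm^2\le N}c_ne(m\theta_q+u\sqrt n).$$

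For $\theta_q=t\sqrt q$ this equals $F_N(t+u)$. The numbers $\sqrt q$ are linearly independent over $\mathbb Q$. So, for fixed $N$, the vector $(t\sqrt q)_{q\le N}$ becomes equidistributed modulo $1$, whether $t$ is uniform in $[T,2T]$ or $x$ is uniform in $[X,2X]$. Letting $T\to\infty$ in (3.3), we obtain

$$\mathbb E\sup_{0\le u\le1}\Big|\sum_{n=qm^2\in\mathcal N}c_ne(m\theta_q+u\sqrt n)\Big|^6\ll N^{-\sigma}\tag{3.4}$$

for every finite set $\mathcal N\subset(N,\infty)$.

**Proof of the Corollary.** The range $0\le h\le\sqrt x$ corresponds to $0\le u\le u_0-O(1/T)$, where $u_0=1$ for $\Delta$ and $u_0=\frac12$ for $P$. For fixed $N$, the supremum of $|F_N(t+u)|$ over this range converges in distribution, and with all its moments, to $\sup_{0\le u\le u_0}|\Phi_N(u)|$. By (3.4), the latter variables converge in $L^6$ as $N\to\infty$. By (3.2), the error made in replacing $F$ by $F_N$ is $O(N^{-\sigma/6})$ in $L^6$. ∎

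## 4. Proof of Theorem 2

We need enough non-zero coefficients $c_q$ in short intervals.

**LEMMA 5.** *If $y$ is large and $y^{3/8}\le h\le y$, then $\sum_{y<q\le y+h}r(q)\gg h$. The same holds for $d(q)$.*

**Proof.** Since $d\ge r/4$, it suffices to treat $r$. Write $\mu^2r=r*b$, where

$$\sum_lb(l)l^{-s}=\prod_p\big(1+(1+\chi_4(p))p^{-s}\big)(1-p^{-s})(1-\chi_4(p)p^{-s})$$

and $\chi_4$ is the non-principal character modulo $4$. The function $b$ is supported on squarefull numbers, $b(l)\ll l^\varepsilon$, and $b_0=\sum b(l)/l>0$.

Put $Z=y^{1/10}$. Since $P(x)\ll x^{1/3}$, the terms $l\le Z$ contribute $(\pi b_0+o(1))h+O(y^{1/3}Z^{1/6+\varepsilon})$.

A squarefull $l>Z$ is divisible by some $m^2$ with $m>Z^{1/3}$. The number of integers $km^2\in(y,y+h]$ with $m>Z^{1/3}$ is

$$\ll\sum_{Z^{1/3}<m\le y^{1/3}}\Big(\frac h{m^2}+1\Big)+\sum_{k\le2y^{1/3}}\Big(\frac h{\sqrt{ky}}+1\Big)\ll hZ^{-1/3}+y^{1/3}.$$

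Each of them carries weight $O(y^\varepsilon)$, so the terms $l>Z$ contribute $o(h)$. ∎

Put $f_q(\theta)=\operatorname{Re}\sum_{m\ge1}c_{qm^2}e(m\theta)$. This series converges absolutely. The next lemma is the heart of the proof.

**LEMMA 6.** *Let $B$ and $g$ be as in Theorem 2, and let $D\ge D_0(B)$. For any $\eta>0$ and $Q\ge1$ there are a finite set $\mathcal Q$ of squarefree numbers, containing all $q\le Q$, and real numbers $\theta_q$ such that*

$$\Big|\sum_{q\in\mathcal Q}f_q\big(\theta_q+u\sqrt q/D\big)-g(4u)\Big|<\eta\qquad(0\le u\le\tfrac14).\tag{4.1}$$

**Proof.** We start from random phases and bias them slightly in narrow bands of frequencies, so that the $k$-th band controls the $k$-th Fourier coefficient of the sum. All implied constants below are absolute, and we fix $\varepsilon=1/120$. We extend $g$ continuously to $\mathbb R$ by constants.

a) *Notation.* Put $\lambda_q=\sqrt q/D$. For $k\ge1$ let

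$$w_k=(Dk)^{-1/4},\qquad\mathcal C_k=\{q:\ k<\lambda_q\le k+w_k\},\qquad A_k=\sum_{q\in\mathcal C_k}c_q .$$

These sets are disjoint. Let $\mathcal C_0$ consist of those $q\le Q$ which lie in none of them. For $k\ge1$, the set $\mathcal C_k$ consists of the squarefree numbers in an interval which starts at $(Dk)^2$ and has length $\asymp D(Dk)^{3/4}$. All non-zero $c_q$ have the same argument, so Lemma 5 gives

$$|A_k|=\sum_{q\in\mathcal C_k}|c_q|\gg D^{1/4}k^{-3/4}.\tag{4.2}$$

Fix real smooth functions $\chi$ and $\chi_0$, supported in $(-\frac14,\frac12)$ and $(\frac12,\frac34)$ respectively, with $\chi=1$ on $[0,\frac14]$ and $\int\chi_0=1$. For continuous $G$, let $\mathcal LG$ be the extension of $\chi G-\chi_0\int\chi G$ from $[-\frac14,\frac34]$ with period $1$. It has mean zero and equals $G$ on $[0,\frac14]$. Let $L_jG$ be its $j$-th Fourier coefficient. With $\rho(y)=(1+|y|)^{-4}$, for $j\ge1$ and $\lambda\ge0$ we have

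$$L_j\big(e(\pm\lambda u)\big)=\widehat\chi(j\mp\lambda)-\widehat\chi_0(j)\widehat\chi(\mp\lambda)\ll\rho(j-\lambda)^2.\tag{4.3}$$

The derivative with respect to $\lambda$ satisfies the same bound.

For real $\omega$ and complex $|z|\le\frac14$, define $\theta=\theta(z,\omega)$ by

$$\theta+\pi^{-1}\operatorname{Im}(\bar ze(\theta))=\omega .$$

Since $d\omega/d\theta=1+2\operatorname{Re}(\bar ze(\theta))\ge\frac12$, the solution is unique, and it is uniformly Lipschitz in $z$. The same formula shows that $\int_0^1e(m\theta(z,\omega))\,d\omega$ equals $z$ for $m=1$ and vanishes for $m\ge2$.

b) *A random choice.* Let $\omega_q$ be independent and uniform on $[0,1]$. For $k\ge0$ and $m\ge1$ put

$$V_{k,m}(z,u)=\operatorname{Re}\sum_{q\in\mathcal C_k}c_{qm^2}\big(e(m\theta(z,\omega_q))-z\mathbf 1_{m=1}\big)e(m\lambda_qu).$$

Here $|z|\le\frac14$ and $|u|\le1$, and when $k=0$ we allow only $z=0$. The summands are independent and have mean zero. We claim that the $\omega_q$ can be chosen so that, for all admissible $z,u$ and all $m,j\ge1$,

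$$V_{k,m}(z,u)\ll(Dkm)^\varepsilon\Big(\sum_{q\in\mathcal C_k}|c_{qm^2}|^2\Big)^{1/2}\qquad(k\ge1),\tag{4.4}$$

$$L_jV_{k,m}(z,\cdot)\ll(D(k+1)mj)^\varepsilon\Big(\sum_{q\in\mathcal C_k}|c_{qm^2}|^2\rho(j-m\lambda_q)^4\Big)^{1/2}\qquad(k\ge0).\tag{4.5}$$

For fixed $z$ and $u$, Hoeffding's inequality and (4.3) bound the probabilities of failure by $4\exp(-(Dkm)^{2\varepsilon})$ and $4\exp(-(D(k+1)mj)^{2\varepsilon})$, provided the implied constants are large enough. For $k\ge1$ there are $O((Dk)^2)$ summands. When $z$ and $u$ vary, each changes by $O(m|z-z'|+mk|u-u'|)$ times its trivial bound. It therefore suffices to check a grid of mesh $(Dkm)^{-3}$, which has $O((Dkm)^9)$ points. The sum of all the failure probabilities tends to $0$ as $D\to\infty$, uniformly in $Q$. This proves the claim, and we fix such $\omega_q$.

The right-hand side of (4.4) is $\ll(km)^{3\varepsilon}k^{-9/8}m^{-3/2}$. Since $\mathcal C_0$ is finite, it follows that

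$$\sum_{k\ge0}\sum_{m\ge1}\sup_{z,u}|V_{k,m}(z,u)|<\infty.\tag{4.6}$$

c) *Fourier coefficients of the random part.* We show that

$$\sum_{k\ge0}\sum_{m\ge1}\sup_z|L_jV_{k,m}(z,\cdot)|\ll D^{1/30}j^{-4/5}.\tag{4.7}$$

For $n=qm^2$ with $q\in\mathcal C_k$ we have $(k+1)m\le2\sqrt n\le2Dj(1+|j-\sqrt n/D|)$. So the right-hand side of (4.5) is

$$\ll(Dj)^{4\varepsilon}\Big(\sum_{q\in\mathcal C_k}n^{-3/2}\rho(j-\sqrt n/D)^3\Big)^{1/2}.$$

For $k\ge1$ the number $\sqrt n/D$ lies in $[mk,m(k+1)]$. Hence $\sum_{k\ge0}\max_{q\in\mathcal C_k}\rho(j-\sqrt n/D)\ll1$ for each $m$. By Cauchy's inequality in $k$, the bound (4.7) will follow from

$$\sum_{m\ge1}\Big(\sum_qn^{-3/2}\rho(j-\sqrt n/D)^2\Big)^{1/2}\ll j^{-5/6}.\tag{4.8}$$

The terms with $\sqrt n\le Dj/2$ contribute $\ll j^{-4}\sum_mm^{-3/2}\ll j^{-4}$. Divide the others into the ranges $Di/2<\sqrt n\le D(i+1)/2$ with $i\ge j$. Let $\nu_m$ be the number of $q$ for which $qm^2$ lies in the $i$-th range.

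For $m\le(Di)^{2/3}$ we use $\nu_m\ll D^2im^{-2}+1$. For larger $m$ we have $q<(Di)^{2/3}$, and each $q$ occurs with $\ll Dq^{-1/2}+1$ values of $m$. Therefore

$$\sum_m\nu_m^{1/2}\ll Di^{1/2}\log(Di)+D(Di)^{1/3}+(Di)^{2/3}\ll D^{4/3}i^{2/3}.$$

The $i$-th range thus contributes $\ll\rho(j-i/2)(Di)^{-3/2}D^{4/3}i^{2/3}\ll\rho(j-i/2)\,i^{-5/6}$. Summation over $i\ge j$ proves (4.8).

d) *The fixed point.* Let $J\ge\sqrt Q$ be an integer, and put

$$\mathcal Y=\{y\in\mathbb C^J:\ |y_k|\le D^{1/10}k^{-4/5}\ \ (1\le k\le J)\}.$$

For $y\in\mathcal Y$ set $z_0=0$ and $z_k=y_k/A_k$. By (4.2), $|z_k|\le\frac14$ if $D$ is large. Take $\mathcal Q=\bigcup_{k=0}^J\mathcal C_k$, which contains all $q\le Q$. For $q\in\mathcal C_k$ set $\theta_q=\theta(z_k,\omega_q)$. Then

$$\sum_{q\in\mathcal Q}f_q(\theta_q+\lambda_qu)-g(4u)=\operatorname{Re}\sum_{k=1}^Jy_ke(ku)-\Psi_y(u),\tag{4.9}$$

where

$$\Psi_y(u)=g(4u)-\sum_{k=1}^JU_k(u)-\sum_{k=0}^J\sum_{m\ge1}V_{k,m}(z_k,u),$$

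$$U_k(u)=\operatorname{Re}\Big(z_k\sum_{q\in\mathcal C_k}c_q\big(e(\lambda_qu)-e(ku)\big)\Big).$$

For $|u|\le1$ we have $U_k\ll|y_k|w_k\le k^{-21/20}$. The derivative form of (4.3) gives $L_jU_k\ll k^{-21/20}\rho(j-k)$. Also $L_j(g(4u))\ll B/j$. Together with (4.7), these bounds show that for $D\ge D_0(B)$,

$$2|L_j\Psi_y|\le C(B+D^{1/30})j^{-4/5}\le D^{1/10}j^{-4/5}.$$

So the continuous map

$$y\longmapsto\Big(2\big(1-\tfrac j{J+1}\big)L_j\Psi_y\Big)_{1\le j\le J}$$

sends $\mathcal Y$ into itself. By Brouwer's theorem it has a fixed point $y$. For this $y$, the polynomial $\operatorname{Re}\sum y_ke(ku)$ is the $J$-th Fejér mean of $\mathcal L\Psi_y$.

Each $U_k$ and $V_{k,m}$ is a continuous function of $(z_k,u)$ on a compact set. Their suprema have a finite sum, by (4.6) and the bound for $U_k$. Hence the functions $\mathcal L\Psi_y$, for all $J$ and all $y\in\mathcal Y$, form a bounded equicontinuous family. On such a family the Fejér means converge uniformly. So for large $J$ the right-hand side of (4.9) has modulus less than $\eta$ on $[0,\frac14]$. ∎

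**Proof of Theorem 2.** Take $c_0=1/(4D_0(B))$, where we may assume $D_0\ge1$. Let $c\le c_0$, $D=1/(4c)$ and $\eta>0$. By (3.4) we can fix $Q$ such that, for every finite $\mathcal N\subset(Q,\infty)$, the supremum occurring there is less than $\eta$ with probability at least $\frac12$.

Apply Lemma 6. By continuity, (4.1) holds on an open set of $(\theta_q)_{q\in\mathcal Q}$ of some measure $\mu>0$. Now choose $N\ge\max\mathcal Q$ so large that both of the following hold:

- the terms of the $f_q$, $q\in\mathcal Q$, with $qm^2>N$ have total modulus less than $\eta$;
- for large $X$, the inequality $\sup_{0\le u\le1}|F(t+u)-F_N(t+u)|<\eta$ fails for a proportion at most $\mu/4$ of the $x\in[X,2X]$.

The second requirement can be met by (3.2).

The terms of $\Phi_N$ with $q\notin\mathcal Q$ have $n>Q$, and they are independent of the remaining terms. Hence

$$\sup_{0\le s\le1}|\Phi_N(cs)-g(s)|<3\eta$$

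on an open subset of the torus of measure at least $\mu/2$. By equidistribution,

$$\sup_{0\le s\le1}|F(t+cs)-g(s)|<4\eta\tag{4.10}$$

for a proportion at least $\mu/4-o(1)$ of the $x\in[X,2X]$.

Finally, $2\sqrt{x+cs\sqrt x}=t+cs'$ with $0\le s'\le s$ and $s-s'\ll1/t$. Thus

$$x^{-1/4}\Delta(x+cs\sqrt x)=(1+o(1))F(t+cs').$$

Since $\eta$ is arbitrary, (1.3) follows. For $P$ we use (4.10) with $c/2$ in place of $c$. ∎

## 5. Proof of Theorem 3

Choose numbers

$$2\delta<\nu<\nu_1<\min\Big(\frac{1-2\beta}4,\frac1{96}\Big),$$

and put $v=T^{-\nu}$ and $h=T^{-4\nu_1}$. We claim that, for all $t\in[T,2T]$ outside a set of measure $o(T)$,

$$F(t')-F(t'')\ll v\log T\qquad\text{whenever }t',t''\in[t,t+2],\ |t'-t''|\le h.\tag{5.1}$$

Use (3.1) with $N=T^{25/24}$, so that its error is $o(v)$. Split the sum into $O(\log T)$ blocks $G_M$, supported on $M<n\le2M$. As in Section 3, the measure of each exceptional set below is bounded by a count of separated points.

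a) *The case $M>h^{-2}$.* By (2.6), the set of $t$ for which $|G_M|>v$ somewhere on $[t,t+2]$ has measure

$$\ll T^\varepsilon\big(Thv^{-4}+T^{20/21}v^{-32/7}\big).$$

Both terms are smaller than $T$ by a fixed power, because $\nu<\nu_1$ and $\nu<\frac1{96}$.

b) *The case $M\le h^{-2}$.* Here $M\le T^{1/12}$. Apply (2.5) to $M^{-1/2}G_M'$. The set of $t$ for which $|G_M'|>v/h$ somewhere on $[t,t+2]$ has measure

$$\ll T^{1+\varepsilon}M^{-1/2}(hM^{1/2}/v)^4\le T^{1+\varepsilon}hv^{-4}.$$

Outside the union of these sets, every block varies by at most $2v$ between $t'$ and $t''$. This proves (5.1).

Now apply (4.10) with $g(s)=1-2s$ and $\eta=\frac14$. For some fixed $c\le1$, we have $F(t)>0>F(t+c)$ on a subset of $[T,\sqrt2\,T]$ of measure $\gg T$. Hence there are $\gg T$ disjoint intervals $[t,t+2]\subset[T,\sqrt2\,T]$ for which both this and (5.1) hold.

In each of them, move from $t$ to $t+c$ in steps of length at most $h$. We meet consecutive points $t_1,t_2$ with $F(t_1)>0\ge F(t_2)$. By (5.1), $F(t_1)\ll v\log T$. By (5.1) again, the same bound holds throughout $[t_1,t_1+h]$.

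In terms of $x$, this last interval has length $\asymp Th\asymp X^{1/2-2\nu_1}$, which exceeds $X^\beta$ for large $X$. On it, $\Delta(x)\ll X^{1/4-\nu/2}\log X=o(X^{1/4-\delta})$. ∎

## 6. Proof of Theorem 4

Implied constants now depend on $k$. Put $N_1=T^{5^{-k}}$ and $\delta_k=5^{-k}\sigma/4$. Let $[t,t+L]$ correspond to $[x,x+H]$. Then $L\asymp H/\sqrt X$, so $L\to\infty$ and $L\ll N_1^{\sigma/2}$. Write $\langle G\rangle=L^{-1}\int_t^{t+L}G$. A change of variable gives

$$\int_x^{x+H}\Delta^k(y)\,dy=Hx^{k/4}\big(\langle F^k\rangle+o(\langle|F|^k\rangle)\big).\tag{6.1}$$

Fix $N$, and let $\eta=N^{-1/12}$. By (3.2), we have $|F-F_{N_1}|\le\eta$ on the whole of $[t,t+L]$, except for a proportion $\ll LN_1^{-\sigma}\eta^{-6}=o(1)$ of the $x$.

For $n>N$ we have $c_n\ll N^{-1/6}n^{-7/12+\varepsilon}$. Minkowski's inequality in $m$ and Khintchine's inequality in $q$ therefore give, for every $N'>N$,

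$$\mathbb E\big(\Phi_{N'}(0)-\Phi_N(0)\big)^{2k}\ll\Big(\sum_m\Big(\sum_{q>N/m^2}|c_{qm^2}|^2\Big)^{1/2}\Big)^{2k}\ll N^{-k/3}.\tag{6.2}$$

In particular, $\mathbb E\,\Phi_N(0)^{2k}\ll1$, and the limit $C_k=\lim_{N\to\infty}\mathbb E\,\Phi_N(0)^k$ exists.

Next expand $(F_{N_1}-F_N)^{2k}$. Its constant term is the expectation in (6.2) with $N'=N_1$. Every other frequency $\sum_{i\le2k}\pm\sqrt{n_i}$ is a non-zero algebraic integer of degree at most $4^k$. Its conjugates have modulus at most $2k\sqrt{N_1}$, so its own modulus is $\gg N_1^{-4^k/2}$. Since $4^k/2+2k<5^k$, we obtain

$$\frac1T\int_T^{2T}(F_{N_1}-F_N)^{2k}\,dt\ll N^{-k/3}+T^{-1}N_1^{4^k/2+2k}=N^{-k/3}+o(1).$$

By Fubini's theorem and Markov's inequality, it follows that

$$\langle(F-F_N)^{2k}\rangle^{1/(2k)}\le2\eta$$

outside a proportion $O(N^{-k/6})+o(1)$ of the $x\in[X,2X]$.

The functions $F_N^k$ and $F_N^{2k}$ are fixed trigonometric polynomials. As $L\to\infty$, their averages tend to $\mathbb E\,\Phi_N(0)^k$ and $\mathbb E\,\Phi_N(0)^{2k}$, uniformly in $t$. For the non-exceptional $x$, Hölder's inequality now gives

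$$\langle F^k\rangle=\mathbb E\,\Phi_N(0)^k+O(\eta)+o(1),\qquad\langle|F|^k\rangle\ll1 .$$

Let $N$ tend to infinity sufficiently slowly with $X$. Then (6.1) gives (1.6). ∎
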